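\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\re}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^{2}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gC}{{\mathfrak C}}
\newcommand{\gF}{{\mathfrak F}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\opw}{{\rm Op}^{\rm w}}
\newcommand{\opwv}{{\rm Op}^{\rm w}(\cV)}
\newcommand{\tq}{{\mathcal T}_q(\cV)}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[Eigenvalue asymptotics for Landau Hamiltonians]{Eigenvalue asymptotics for Landau Hamiltonians with non-local potentials: an elementary proof}
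\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_0$ be the Landau Hamiltonian in $L^2(\rd)$, and let $\opwv\geq 0$ be a bounded, relatively compact pseudo-differential operator. C\'ardenas, Raikov and Tejeda showed that if the effective local potential at a Landau level has compact support, then the logarithmic capacity of this support governs the accumulation of the eigenvalues of $H_0\pm\opwv$ at that level. We give a short proof of their theorem from textbook facts. It does not rely on the Filonov--Pushnitski asymptotics or on the theory of general orthogonal polynomials. All Landau levels are treated at once, and no regularity of the boundary of the support is required. We also obtain the companion theorem on exponentially decaying effective potentials.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $b>0$, and let
$$
H_0=\Big(-i\frac{\partial}{\partial x}+\frac{by}{2}\Big)^2+\Big(-i\frac{\partial}{\partial y}-\frac{bx}{2}\Big)^2
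$$
be the Landau Hamiltonian in $L^2(\rd)$. Its spectrum is formed by the infinitely degenerate eigenvalues $\Lambda_q:=b(2q+1)$, $q\in\Z_+:=\{0,1,2,\ldots\}$, whose eigenprojections we denote by $p_q$. Let $\opwv\geq 0$ be a bounded pseudo-differential operator ($\Psi$DO) with Weyl symbol $\cV$, such that $\opwv H_0^{-1}$ is compact. Put
$$
H_{\pm\cV}:=H_0\pm\opwv,\qquad I_q^+:=(\Lambda_q,\Lambda_{q+1}),\qquad I_q^-:=(\Lambda_{q-1},\Lambda_q),
$$
with $\Lambda_{-1}:=-\infty$. We write $\lambda^\pm_{k,q}(\cV)$, $k=0,1,\ldots$, for the eigenvalues of $H_{\pm\cV}$ in $I_q^\pm$, repeated according to multiplicity and ordered by non-increasing distance to $\Lambda_q$.

C\'ardenas, Raikov and Tejeda \cite{CRT19} introduced a condition on $\cV$ under which the Toeplitz operator $\tq:=p_q\opwv p_q$ is unitarily equivalent to $p_r\zeta p_r$, where $r\in\Z_+$ and $\zeta\geq 0$ is a function on $\rd$. Our subject is their main theorem \cite[Theorem 5.2]{CRT19}. It states that if $\zeta$ is continuous, positive on a bounded Lipschitz domain $\Omega$, and zero elsewhere, then
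\begin{equation}\label{main}
\ln\big(\pm(\lambda^\pm_{k,q}(\cV)-\Lambda_q)\big)=-k\ln k+\Big(1+\ln\frac{b\,\gC(\overline\Omega)^2}{2}\Big)k+o(k)
\end{equation}
as $k\to\infty$, where $\gC$ is the logarithmic capacity.

For local potentials, the first term of \eqref{main} was found in \cite{RaWa02,MeRo03}. The second term is due to Filonov and Pushnitski \cite{FiPu06}, who adapted Parfenov's work \cite{Pa99} on widths of classes of entire functions in the uniform norm. Obstacles were treated in \cite{PuRo07}. Apart from a Birman--Schwinger reduction, the existing proof of \eqref{main} has three components:
\begin{itemize}
\item {\em The asymptotics for the indicator function of a Lipschitz domain}, which \cite{CRT19} imports from \cite{FiPu06}. There the lower bound is reduced, by reflecting the zeros of an extremal polynomial, to the norms of orthogonal polynomials, and these are estimated by the Stahl--Totik theory \cite{StTo92}. The higher levels need an additional passage to a subspace of finite codimension, supplied by a compact Sobolev embedding.
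\item {\em The approximation of $\Omega$ from inside} by Lipschitz domains of almost the same capacity. It uses Pommerenke's discriminant estimate \cite{Pom64} and tubular neighbourhoods of smooth Jordan curves.
\item {\em The passage from $\tq$ to $p_r\zeta p_r$}. It consists of three unitary equivalences, based on the explicit action of a metaplectic operator on the Landau basis, an approximation argument, and an identity from \cite{BrPuRa04}.
\end{itemize}

We replace these components as follows. Functions in ${\rm Ran}\,p_r$ are, up to a Gaussian factor, of the form $(\bar z-\partial)^rf$ with $f$ entire. The key observation is that $f$ can be recovered {\em locally}, because
$$
\dbar^{\,r}(\bar z-\partial)^rf=r!\,f.
$$
Hence the quadratic form of $p_r\zeta p_r$ lies between the squares of two uniform norms of $f$, for every $r$ and every $f$ (Lemma \ref{lform}). In the uniform norm, the lower eigenvalue bound follows from Lagrange's interpolation formula at Fekete points. Thus the orthogonal polynomials, the reflection of zeros and the Sobolev embedding all disappear. Since uniform norms can be taken over arbitrary compact sets, we need no approximating Lipschitz domains, and one application of the maximum principle (Lemma \ref{lpol}) takes the place of the second component. For the third one, we check that the two Toeplitz operators have the same one-dimensional Weyl symbol (Proposition \ref{pequiv}). The only result of potential theory that we use is the Fekete--Szeg\H{o} theorem.

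Several ingredients are borrowed. The Birman--Schwinger reduction is that of \cite{RaWa02,CRT19}, and the symplectic change of variables is the one used in \cite{CRT19}. The two trial subspaces in Subsection \ref{ssproof} are taken from \cite{FiPu06}, where the method is attributed to \cite{Pa99}, and our upper bound is a shortened form of the one in \cite{FiPu06}. Interpolation at Fekete points is a classical device (see \cite{Wa69}). Lemma \ref{lpol} is a version of Leja's polynomial lemma \cite{Le33}, proved here by combining Beurling's circular projection with Bernstein's estimate for a segment; see \cite{KaKo21} for related continuity properties of the capacity. We prove all these steps in full.

Section \ref{s2} identifies $\tq$ with a quadratic form on the Fock space, and Section \ref{s3} contains the two lemmas on uniform norms. In Section \ref{s4} we state the theorem precisely and prove it. There we also give a short derivation of the companion result \cite[Theorem 5.3]{CRT19} on exponentially decaying $\zeta$. The case of power-like decay \cite[Theorem 5.4]{CRT19} has different hypotheses and is not considered here.

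\section{Weyl $\Psi$DOs and unitary equivalences}\label{s2}

The Wigner transform of $u,v\in\cS(\re^n)$ is
$$
W(u,v)(x,\xi):=(2\pi)^{-n}\int_{\re^n}e^{ix'\cdot\xi}\,u(x-x'/2)\,\overline{v(x+x'/2)}\,dx'.
$$
For $\cF\in\cS'(\re^{2n})$, the operator $\opw(\cF)$ is defined by
$$
\langle\opw(\cF)u,v\rangle=\int_{\re^{2n}}\cF\,W(u,v)\,dx\,d\xi.
$$
Throughout, the integral of a distribution against a Schwartz function means their pairing. Let $\cG(w):=\pi^{-1}e^{-|w|^2}$, $w\in\rd$. If $n=1$ and $\cF=\widetilde\cF*\cG$, then $\widetilde\cF$ is called the {\em anti-Wick symbol} of $\opw(\cF)$.

Let $\psi_q$ be the normalized eigenfunction of $\gh:=-d^2/dx^2+x^2$ with eigenvalue $2q+1$, and put $\Psi_q:=W(\psi_q,\psi_q)$. Let ${\rm L}_q(t):=\sum_{j=0}^q\binom qj(-t)^j/j!$ be the Laguerre polynomial. We need two standard facts.
\begin{itemize}
\item We have $\int_{\rd}e^{is\cdot w}\Psi_q(w)\,dw={\rm L}_q(|s|^2/2)e^{-|s|^2/4}$ (see \cite[Section 1.3]{Th93}). Equivalently,
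\begin{equation}\label{wig}
\Psi_q={\rm L}_q(-\Delta/2)\,\cG.
\end{equation}
\item For each linear symplectic map $\kappa$ of $\re^{2n}$ there is a unitary operator $U$ in $L^2(\re^n)$, mapping $\cS(\re^n)$ onto itself, such that $U^*\opw(\cF)U=\opw(\cF\circ\kappa)$ for all $\cF\in\cS'(\re^{2n})$ (see \cite[Theorem 18.5.9]{Ho94}).
\end{itemize}
Following \cite{CRT19}, we use the symplectic map
$$
\kappa_b(x,y,\xi,\eta):=\Big(\frac{x-\eta}{\sqrt b},\ \frac{\xi-y}{\sqrt b},\ \frac{\sqrt b}{2}(\xi+y),\ -\frac{\sqrt b}{2}(\eta+x)\Big),
$$
and attach to $\cF\in\cS'(\re^4)$ the reduced symbol
$$
[\cF]_q(y,\eta):=\int_{\rd}(\cF\circ\kappa_b)(x,y,\xi,\eta)\,\Psi_q(x,\xi)\,dx\,d\xi.
$$
In \cite{CRT19}, $[\cV]_q$ is denoted by $v_{b,q}$. Operators of the form $p_qTp_q$ are always regarded as acting in ${\rm Ran}\,p_q$.

\begin{proposition}\label{pequiv}
Let $q,r\in\Z_+$, let $\opwv$ be bounded, and let $\zeta\in L^\infty(\rd)$. Suppose that for some $\tilde v\in\cS'(\rd)$
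\begin{equation}\label{hyp}
[\cV]_q=\tilde v*\cG,\qquad \tilde v(-\sqrt b\,y,-\sqrt b\,x)={\rm L}_r\Big(-\frac{\Delta}{2b}\Big)\zeta(x,y).
\end{equation}
Then $\tq$ is unitarily equivalent to $p_r\zeta p_r$.
\end{proposition}

\begin{proof}
Let $U$ correspond to $\kappa_b$. Composition with $\kappa_b$ turns the symbol of $H_0$ into $b(x^2+\xi^2)$, so $U^*H_0U=b\gh\otimes I$. Hence $f\mapsto U(\psi_q\otimes f)$ is unitary from $L^2(\re)$ onto ${\rm Ran}\,p_q$. Since
$$
W(\psi_q\otimes f,\psi_q\otimes g)=\Psi_q(x,\xi)\,W(f,g)(y,\eta),
$$
this map identifies $p_q\opw(\cF)p_q$ with $\opw([\cF]_q)$, for every $q$ and every bounded $\opw(\cF)$. Multiplication by $\zeta$ has Weyl symbol $\zeta(x,y)$, so it suffices to show that $[\zeta]_r=[\cV]_q$.

Define $\tilde\zeta$ by $\zeta(x,y)=\tilde\zeta(-\sqrt b\,y,-\sqrt b\,x)$. Then $\zeta\circ\kappa_b=\tilde\zeta(y-\xi,\eta-x)$, and \eqref{hyp} gives $\tilde v={\rm L}_r(-\Delta/2)\tilde\zeta$. By \eqref{wig}, $\Psi_r$ is radial, and
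\[
[\zeta]_r=\tilde\zeta*\Psi_r=\big({\rm L}_r(-\Delta/2)\tilde\zeta\big)*\cG=\tilde v*\cG=[\cV]_q. \qedhere
\]
\end{proof}

Next we recall the usual model of ${\rm Ran}\,p_r$. Put
\begin{equation}\label{z}
z:=\sqrt{b/2}\,(x+iy),\qquad \partial:=\partial/\partial z,\qquad \dbar:=\partial/\partial\bar z,
\end{equation}
and let $dm$ be the Lebesgue measure of the $z$-plane divided by $\pi$. The Fock space $\gF$ consists of the entire functions with $\|f\|^2:=\int_\C|f|^2e^{-|z|^2}dm<\infty$. The functions $z^k/\sqrt{k!}$ form an orthonormal basis of $\gF$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{point}
|f(z)|\leq e^{|z|^2/2}\|f\|.
\end{equation}
We have $H_0=b(2a^*a+1)$, where $a=\dbar+z/2$, $a^*=-\partial+\bar z/2$, and $[a,a^*]=1$. Therefore ${\rm Ran}\,p_0={\rm Ker}\,a=e^{-|z|^2/2}\gF$, and $(r!)^{-1/2}(a^*)^r$ is unitary from ${\rm Ran}\,p_0$ onto ${\rm Ran}\,p_r$. Moreover, $a^*e^{-|z|^2/2}=e^{-|z|^2/2}(\bar z-\partial)$. Regarding $\zeta$ as a function of $z$, we conclude that $p_r\zeta p_r$ is unitarily equivalent to the operator in $\gF$ with quadratic form
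\begin{equation}\label{form}
\gt[f]:=\frac1{r!}\int_\C\zeta\,\big|(\bar z-\partial)^rf\big|^2e^{-|z|^2}\,dm.
\end{equation}

\section{Uniform norms of polynomials and entire functions}\label{s3}

Let $E\subset\C$ be an infinite compact set, and write $\|f\|_E:=\max_E|f|$. The logarithmic capacity $\gC(E)$ is defined by
$$
\ln\gC(E):=\sup_\sigma\iint\ln|z-w|\,d\sigma(z)\,d\sigma(w),
$$
where $\sigma$ runs over the probability measures on $E$. For $k\geq1$, let $\Delta_k$ be the maximum of $\prod_{i\neq j}|z_i-z_j|$ over $z_0,\ldots,z_k\in E$. Points at which it is attained are called {\em Fekete points}.

\begin{proposition}[Fekete--Szeg\H{o}; see {\cite[Theorems 5.5.2 and 5.5.4]{Ran95}}]\label{pfs}
We have $\Delta_k^{1/(k(k+1))}\to\gC(E)$ as $k\to\infty$. Every monic polynomial $Q$ of degree $k$ satisfies $\|Q\|_E\geq\gC(E)^k$.
\end{proposition}

Given Fekete points $z_0,\ldots,z_k$, put $Q_j(z):=\prod_{i:\,i\neq j}(z-z_i)$. Moving $z_j$ within $E$ cannot increase the product of the distances, so $\|Q_j\|_E=|Q_j(z_j)|$. Label the points so that
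\begin{equation}\label{mk}
M_k:=\|Q_0\|_E=\min_{0\leq j\leq k}|Q_j(z_j)|.
\end{equation}
Since $\prod_j|Q_j(z_j)|=\Delta_k$, Proposition \ref{pfs} gives $\gC(E)^k\leq M_k\leq\Delta_k^{1/(k+1)}$, and hence
\begin{equation}\label{fek}
\lim_{k\to\infty}M_k^{1/k}=\gC(E).
\end{equation}

In the next two lemmas, $D\subset\C$ is a bounded domain, i.e. a non-empty bounded connected open set.

\begin{lemma}\label{lpol}
For each $\theta>1$ there are a compact set $K_-\subset D$ and a compact neighbourhood $K_+$ of $\overline D$ such that every polynomial $P$ satisfies
$$
\|P\|_{K_+}\leq\theta^{\deg P}\,\|P\|_{K_-}.
$$
\end{lemma}

\begin{proof}
Fix two distinct points of $D$, let $2d$ be their distance, and put $\delta:=d(\theta-1)^2/(\theta+1)^2$. Cover $\overline D$ by finitely many open discs of radius $\delta$ centred in $D$. Joining the centres and the two fixed points by arcs in $D$, we get a compact connected set $K_-\subset D$. Let $K_+$ be its closed $\delta$-neighbourhood.

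Let $w\in K_+$ and $P(z)=\prod_{j=1}^k(z-a_j)$, and put $P_*(t):=\prod_{j=1}^k(t-|a_j-w|)$. Then $|P_*(0)|=|P(w)|$, and $|P_*(|z-w|)|\leq|P(z)|$ by the triangle inequality. On the connected set $K_-$ the function $|z-w|$ takes every value in $[\delta,d]$. Therefore $|P_*|\leq\|P\|_{K_-}$ on $[\delta,d]$. The function
$$
t(u):=\frac{d+\delta}{2}-\frac{d-\delta}{4}\Big(u+\frac1u\Big)
$$
maps the unit circle onto $[\delta,d]$ and vanishes at $u=1/\theta$. The maximum principle for the polynomial $u^kP_*(t(u))$ in the unit disc yields $\theta^{-k}|P(w)|\leq\|P\|_{K_-}$.
\end{proof}

\begin{lemma}\label{lform}
Let $0\leq\zeta\in L^\infty(\C)$ vanish outside $\overline D$ and have a positive lower bound on each compact subset of $D$. Let $K_-\subset D$ be compact, and let $K_+$ be a compact neighbourhood of $\overline D$. Then there is $C>0$ such that the form \eqref{form} satisfies
$$
C^{-1}\|f\|_{K_-}^2\leq\gt[f]\leq C\|f\|_{K_+}^2,\qquad f\in\gF.
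$$
\end{lemma}

\begin{proof}
Put
$$
g:=(\bar z-\partial)^rf=\sum_{j=0}^r(-1)^j\binom rj\bar z^{\,r-j}f^{(j)}.
$$
Cauchy's estimates give $\|g\|_{\overline D}\leq C\|f\|_{K_+}$, which implies the upper bound.

Choose $\varepsilon>0$ such that the closed $\varepsilon$-neighbourhood $K'$ of $K_-$ lies in $D$. Take a smooth radial function $\phi$, supported in $\{|z|\leq\varepsilon\}$, with $\int\phi\,dm=1$. Since $\dbar^{\,r}g=r!f$, the mean value property and integration by parts give, for $w\in K_-$,
$$
f(w)=\int_\C\phi(z-w)f(z)\,dm(z)=\frac{(-1)^r}{r!}\int_{K'}(\dbar^{\,r}\phi)(z-w)\,g(z)\,dm(z).
$$
Thus $\|f\|_{K_-}^2\leq C\int_{K'}|g|^2dm$. The lower bound follows because $\zeta e^{-|z|^2}$ is bounded away from zero on $K'$.
\end{proof}

\section{Eigenvalue distribution near a Landau level}\label{s4}

\subsection{Main results}
The two standing assumptions are those of \cite{CRT19}.

\medskip
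${\bf H_1}$: $\opwv$ is bounded and non-negative, and $\opwv H_0^{-1}$ is compact.

\medskip
${\bf H_{2,q,r}}$: Relations \eqref{hyp} hold with some $\tilde v\in L^1(\rd)+L^\infty(\rd)$ and some $0\leq\zeta\in L^\infty(\rd)$.

\begin{theorem}\label{th1}
Fix $q,r\in\Z_+$, and assume ${\bf H_1}$ and ${\bf H_{2,q,r}}$. Let $\Omega\subset\rd$ be a bounded domain. Suppose that $\zeta$ vanishes outside $\overline\Omega$ and has a positive lower bound on each compact subset of $\Omega$. Then $H_{\pm\cV}$ has infinitely many eigenvalues in $I_q^\pm$, and, as $k\to\infty$,
$$
\ln\big(\pm(\lambda^\pm_{k,q}(\cV)-\Lambda_q)\big)=-k\ln k+\Big(1+\ln\frac{b\,\gC(\overline\Omega)^2}{2}\Big)k+o(k).
$$
\end{theorem}

{\em Remark}: A continuous $\zeta$ which is positive on $\Omega$ and has support $\overline\Omega$ meets these conditions. Thus Theorem \ref{th1} contains \cite[Theorem 5.2]{CRT19}, where $\partial\Omega$ is moreover assumed to be Lipschitz.

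\medskip
To state the companion result, let $\beta,\gamma>0$ and $\mu:=\gamma(2/b)^\beta$. For $\epsilon\geq0$ put
$$
F(\epsilon):=\min_{s>0}\,(s-\ln s+\epsilon\mu s^\beta),\qquad G(\epsilon):=\min_{s>0}\,(\mu s^\beta-\ln s+\epsilon s).
$$
Each minimum is attained at the unique critical point, which is non-degenerate. Hence $F$ and $G$ extend analytically to a neighbourhood of $\epsilon=0$. Denote their Taylor coefficients at $0$ by $f_j$ and $g_j$. In particular, $f_0=1$, $f_1=\mu$, and $g_0=(1+\ln(\mu\beta))/\beta$. Set
$$
R(k):=\begin{cases}
-\displaystyle\sum_{1\leq j<1/(1-\beta)}f_j\,k^{(\beta-1)j+1}, & \beta<1,\\[5mm]
-k\ln(1+\mu), & \beta=1,\\[2mm]
-\dfrac{\beta-1}{\beta}\,k\ln k+(1-g_0)k-\displaystyle\sum_{1\leq j<\beta/(\beta-1)}g_j\,k^{(1/\beta-1)j+1}, & \beta>1.
\end{cases}
$$

\begin{theorem}[{\cite[Theorem 5.3]{CRT19}}]\label{th2}
Fix $q,r\in\Z_+$, and assume ${\bf H_1}$ and ${\bf H_{2,q,r}}$. Suppose that $\ln\zeta({\bf x})=-\gamma|{\bf x}|^{2\beta}+\cO(\ln|{\bf x}|)$ as $|{\bf x}|\to\infty$. Then $H_{\pm\cV}$ has infinitely many eigenvalues in $I_q^\pm$, and
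$$
\ln\big(\pm(\lambda^\pm_{k,q}(\cV)-\Lambda_q)\big)=R(k)+\cO(\ln k),\qquad k\to\infty.
$$
\end{theorem}

\subsection{An auxiliary result}
For a compact self-adjoint operator $T$ and $s>0$, let $n(s;T)$ be the number of eigenvalues of $T$ larger than $s$. The mini-max principle gives the Weyl inequality
\begin{equation}\label{weyl}
n(s_1+s_2;T_1+T_2)\leq n(s_1;T_1)+n(s_2;T_2).
\end{equation}
Under ${\bf H_1}$, the operator $\tq=\Lambda_q\,p_q\opwv H_0^{-1}p_q$ is compact and non-negative. Let $\nu_0\geq\nu_1\geq\ldots$ be its eigenvalues, as given by the mini-max principle. The following reduction is standard (cf. \cite{Bi91,RaWa02,CRT19}).

\begin{proposition}\label{pbs}
Assume ${\bf H_1}$, and let $\nu_k>0$ for all $k$. Then $H_{\pm\cV}$ has infinitely many eigenvalues in $I_q^\pm$, which accumulate only at $\Lambda_q$. Moreover, for some $k_0\in\Z_+$ and all large $k$,
\begin{equation}\label{bs}
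\tfrac12\,\nu_{k+k_0}\leq\pm(\lambda^\pm_{k,q}(\cV)-\Lambda_q)\leq2\,\nu_{k-k_0}.
\end{equation}
\end{proposition}

\begin{proof}
Put $S:=\opwv^{1/2}$ and $A:=\pm(H_0-\Lambda_q)$, and let $\ell\leq\infty$ be the length of $I_q^\pm$. We have to estimate the eigenvalues of $A+S^2$ in the spectral gap $(0,\ell)$ of $A$. The operator $SH_0^{-1}$ is compact because $H_0^{-1}S^2H_0^{-1}$ is compact. Hence so is
$$
X(\lambda):=S(\lambda-A)^{-1}S,\qquad \lambda\in(0,\ell).
$$
The map $u\mapsto Su$ is a bijection from ${\rm Ker}\,(A+S^2-\lambda)$ onto ${\rm Ker}\,(X(\lambda)-1)$. The positive eigenvalues of $X(\lambda)$ are continuous and strictly decreasing in $\lambda$, since $\langle X'(\lambda)u,u\rangle<0$ unless $Su=0$. Thus $A+S^2$ has exactly $n(1;X(\lambda))-n(1;X(\lambda'))$ eigenvalues in $(\lambda,\lambda']\subset(0,\ell)$. Letting $\lambda'\uparrow\ell$, we find that the number $N(\lambda)$ of its eigenvalues in $(\lambda,\ell)$ is finite and differs from $n(1;X(\lambda))$ by a constant.

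Now $X(\lambda)-\lambda^{-1}Sp_qS$ converges in norm to a compact operator as $\lambda\downarrow0$, and $Sp_qS$ has the same non-zero eigenvalues as $\tq$. By \eqref{weyl}, there is $k_0$ such that for all small $\lambda>0$
$$
n(2\lambda;\tq)-k_0\leq N(\lambda)\leq n(\lambda/2;\tq)+k_0.
$$
Taking $\lambda<\nu_{k+k_0}/2$ on the left gives $N(\lambda)>k$, and taking $\lambda=2\nu_{k-k_0}$ on the right gives $N(\lambda)\leq k$. This proves \eqref{bs}.
\end{proof}

A fixed shift of $k$ changes the explicit terms in Theorems \ref{th1} and \ref{th2} by $\cO(\ln k)$. It therefore suffices to establish both expansions for $\ln\nu_k$. By Section \ref{s2}, the $\nu_k$ are the eigenvalues of the form $\gt$ in $\gF$.

\subsection{Proof of Theorem \ref{th1}}\label{ssproof}
In the variable \eqref{z}, $\Omega$ becomes a domain $D$ whose closure $E$ has capacity $\gC(E)=\sqrt{b/2}\,\gC(\overline\Omega)>0$. Let $z_j$, $Q_j$ and $M_k$ be associated with $E$ as in \eqref{mk}. Fix $\theta>1$, take $K_\pm$ from Lemma \ref{lpol}, and choose $\rho$ with $K_+\subset\{|z|\leq\rho\}$. The constants below may depend on $\theta$, but not on $k\geq1$ or on $f$.

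\smallskip
{\em Upper bound.} The functions $f\in\gF$ vanishing at $z_1,\ldots,z_k$ form a subspace of codimension $k$. For such $f$, the quotient $f/Q_0$ is entire. On the circle $|z|=\sqrt k+\rho$ we have $|Q_0|\geq k^{k/2}$. By Lemma \ref{lpol}, the maximum principle, and \eqref{point},
$$
\|f\|_{K_+}\leq\|Q_0\|_{K_+}\,\|f/Q_0\|_{K_+}\leq\theta^kM_k\,k^{-k/2}e^{(\sqrt k+\rho)^2/2}\,\|f\|.
$$
Lemma \ref{lform} and the mini-max principle now give
\begin{equation}\label{up}
\nu_k\leq C\,\theta^{2k}M_k^2\,k^{-k}e^{k+2\rho\sqrt k}.
\end{equation}

{\em Lower bound.} The polynomials $f$ of degree at most $k$ form a subspace of dimension $k+1$. For such $f$, Lagrange's formula $f=\sum_jf(z_j)Q_j/Q_j(z_j)$ and \eqref{mk} imply
\begin{equation}\label{lag}
|f(z)|\leq(k+1)\,M_k^{-1}(|z|+\rho)^k\,\|f\|_E,\qquad z\in\C.
\end{equation}
By Lemmas \ref{lpol} and \ref{lform}, $\|f\|_E^2\leq C\theta^{2k}\,\gt[f]$. Further, the inequality $s\leq e^{s-1}$ with $s=(|z|+\rho)/\sqrt k$ gives
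$$
(|z|+\rho)^{2k}e^{-|z|^2}\leq k^ke^{-k+2\rho\sqrt k}\,e^{-(|z|-\sqrt k)^2},
$$
and the integral of the last factor over $\C$ is $\cO(\sqrt k)$. Squaring \eqref{lag} and integrating against $e^{-|z|^2}dm$, we get
$$
\|f\|^2\leq C\,k^{5/2}\,\theta^{2k}M_k^{-2}\,k^ke^{-k+2\rho\sqrt k}\;\gt[f].
$$
By the mini-max principle,
\begin{equation}\label{low}
\nu_k\geq C^{-1}k^{-5/2}\,\theta^{-2k}M_k^2\,k^{-k}e^{k-2\rho\sqrt k}.
\end{equation}

Estimates \eqref{up} and \eqref{low} show that all $\nu_k$ are positive, and that
$$
\big|\ln\nu_k+k\ln k-k-2\ln M_k\big|\leq2k\ln\theta+\cO(\sqrt k).
$$
Since $\theta>1$ is arbitrary, \eqref{fek} yields
$$
\ln\nu_k=-k\ln k+\big(1+\ln\gC(E)^2\big)k+o(k).
$$
As $\gC(E)^2=b\,\gC(\overline\Omega)^2/2$, the theorem follows from Proposition \ref{pbs}. \qed

\subsection{Proof of Theorem \ref{th2}}
We compare $\zeta$ with radial functions and rescale, as in \cite{RaWa02,LuRa15}, but work directly on the level $r$. Put $t:=|z|^2$. For suitable $N,C>0$ and $T>1$ we have $\chi_-(t)\leq\zeta\leq\chi_+(t)$, where
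$$
\chi_-(t):=t^{-N}e^{-\mu t^\beta}{\bf 1}_{(T,\infty)}(t),\qquad \chi_+(t):=C(1+t)^Ne^{-\mu t^\beta}.
$$
The binomial formula gives $(\bar z-\partial)^rz^k=z^{k-r}P_k(t)$, where $P_k$ is a real monic polynomial of degree $r$ with $|P_k(t)|\leq(k+t)^r$. Hence the forms \eqref{form} with $\chi_\pm$ in place of $\zeta$ are diagonal in the basis $z^k/\sqrt{k!}$, with eigenvalues
$$
e_k^\pm=\frac1{r!\,k!}\int_0^\infty\chi_\pm(t)\,t^{k-r}P_k(t)^2e^{-t}\,dt>0.
$$

The function $\Phi_k(t):=k\ln t-t-\mu t^\beta$ attains its maximum at the root $t_k$ of $t+\mu\beta t^\beta=k$. Note that $t_k<k$, $t_k\to\infty$, and $\Phi_k(t_k)\geq\Phi_k(1)=-1-\mu$. Let $k$ be large. In the integral for $e_k^+$, the intervals $(0,1)$, $(1,k^2)$ and $(k^2,\infty)$ contribute at most $Ck^{2r}$, $k^Ce^{\Phi_k(t_k)}$ and $C$, respectively. In the integral for $e_k^-$, we keep only $J:=[t_k,t_k+1/k]$. On $J$ we have $|\Phi_k'|\leq Ck$, so $\Phi_k\geq\Phi_k(t_k)-C$. Also, $\int_JP_k^2\,dt\geq C^{-1}k^{-2r-1}$, as one sees by rescaling $J$ to $[0,1]$ and using that $P_k$ is monic of degree $r$. Since $e_k^-\leq e_k^+$, it follows that
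$$
\ln e_k^\pm=\Phi_k(t_k)-\ln k!+\cO(\ln k).
$$

The substitutions $t=ks$ and $t=k^{1/\beta}s$ give
$$
\Phi_k(t_k)=k\ln k-kF(k^{\beta-1})=\beta^{-1}k\ln k-kG(k^{1/\beta-1}).
$$
We expand $F$ at $0$ if $\beta<1$, expand $G$ at $0$ if $\beta>1$, and use $F(1)=1+\ln(1+\mu)$ if $\beta=1$. By Stirling's formula, $\ln e_k^\pm=R(k)+\cO(\ln k)$ in each case. Finally, the mini-max principle implies
$$
\min_{j\leq k}e_j^-\leq\nu_k\leq\sup_{j\geq k}e_j^+.
$$
For every $c\in\re$, the sequence $R(k)+c\ln k$ eventually decreases to $-\infty$. Therefore $\ln\nu_k=R(k)+\cO(\ln k)$, and Proposition \ref{pbs} completes the proof. \qed

\end{document}
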